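\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\fs}{\mathfrak s}

\title{Sharp obstructions to smoothing orbicurves and polynomial bulk deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

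\begin{abstract}
We determine which pseudoholomorphic orbicurves are limits of orbicurves whose stacky points collide, for arbitrary isotropy groups and twisted sectors and for a $C^0$-dense class of almost complex structures. Such limits have real codimension at least two, even when the ghost has negative index. As an application, we define the Fukaya category of any effective Liouville orbifold, bulk-deformed by all of its twisted sectors, over a polynomial ring $\Z[\hbar]$ and without virtual perturbations. For Stein varieties with quotient singularities of type $A$ in codimension two, we show that setting the bulk parameters equal to binomial coefficients gives the Floer theory of any smoothing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies what happens when the stacky points of a pseudoholomorphic curve in a symplectic orbifold collide. The Gromov limit then contains an \emph{orbighost}, a constant component carrying several stacky points. Orbighosts are usually obstructed, and the rest of the limit may move in a family of much larger dimension than the original curves. To count orbicurves geometrically, one has to know which limits actually occur.

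For ghosts of positive genus in a manifold, necessary conditions go back to Ionel \cite{Io} and Zinger \cite{Zi}. They were obtained in all genera by Doan--Walpuski \cite{DW} and Ekholm--Shende \cite{ES}; see \cite{RS} for the algebraic setting. The orbifold problem was taken up by Honda, Krutowski, Tian and Yuan \cite{HKTY}. For a ghost on a cyclic quotient singularity, they prove that a leading Taylor coefficient of the main component must vanish. One condition suffices when the ghost does not change the dimension, as for $A_{m-1}$-singularities. Following a proposal of Mak--Seyfaddini--Smith \cite{MSS}, they use this to deform the Fukaya category of an orbifold cotangent bundle by its type $A$ sectors, over formal power series in characteristic zero, and they relate the result to Etingof's Hecke algebras. Other singularities produce ghosts of negative index, for which \cite[\S1.1]{HKTY} expects virtual perturbations to be needed.

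We give a necessary and sufficient condition, valid for every finite isotropy group and every collection of twisted sectors. It always costs at least two dimensions, so virtual perturbations can be avoided. We also bound the number of stacky points, so the bulk parameters need not be formal. They can then be evaluated far from the origin, where we find the Floer theory of the smoothings of the orbifold.

\subsection{Which orbighosts can be smoothed}

Let $\X$ be an effective orbifold with coarse space $X=X^\reg\sqcup X^\sing$ and an almost complex structure $J$. A \emph{linear chart} is an orbifold chart $U\subset Z\times V$, with coordinates $(w,v)$, of the following kind. The local group $H$ acts trivially on an almost complex manifold $(Z,J_Z)$ and linearly on a complex vector space $V$, and the Cauchy--Riemann equation reads
\begin{equation}\label{eq:CR}
\dbar_{J_Z}w=0,\qquad \dbar v+(w^*A)^{0,1}v=0,\qquad A\in\Omega^1(Z;\operatorname{End}_H(V)).
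\end{equation}
We call $J$ \emph{normally linear} if linear charts cover $X^\sing$. Integrable structures are normally linear by Cartan's lemma. Every almost complex structure is a $C^0$-limit of normally linear ones (Proposition~\ref{prop:exist}).

All our orbicurves meet $X^\sing$ in a discrete set. Near a point $t=0$ of its domain, an orbicurve $u$ in a linear chart has a monodromy $h\in H$, of order $m\ge1$. It lifts to a map $(w(z),v(z))$, where $z^m=t$ and $v(\zeta_mz)=hv(z)$ with $\zeta_m=e^{2\pi i/m}$. Put
\[
P_N=\{f\in V[z]:\deg f\le N,\ f(\zeta_mz)=hf(z)\},\qquad
j_Nu=\sum_{a=0}^N\frac{\partial_z^av(0)}{a!}\,z^a\in P_N .
\]
If the eigenvalues of $g\in H$ on $V$ are $e^{2\pi i\alpha_l}$ with $0\le\alpha_l<1$, its \emph{age} is $\iota(g)=\sum\alpha_l$.

\begin{theorem}\label{thm:A}
Fix nontrivial conjugacy classes $\mathbf c=(c_1,\dots,c_b)$ of $H$, with $b\ge2$, and an element $h\in H$ of order $m$. Put
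\[
N=m(b-1),\qquad \kappa=\sum_{i=1}^b\iota(c_i)-\iota(h).
\]
There is a possibly empty projective variety $\cZ$ of dimension at most $b-2$, whose points are linear subspaces of $P_N$ of codimension $\kappa$, with the following property.

Let $u$ be a germ at $0$ of an orbicurve in a linear chart, with monodromy $h$. Then $u$ is a uniform limit of orbicurves with exactly $b$ stacky points, of monodromies $\mathbf c$ and converging to $0$, if and only if $j_Nu$ lies in one of the subspaces in $\cZ$. The variety $\cZ$ depends only on $(H,V,\mathbf c,h)$.
\end{theorem}

A stacky point of age $\iota$ contributes $2-2\iota$ to the dimension of a moduli space. Replacing $b$ points by one therefore changes the dimension by $2\kappa-2(b-1)$, which can be arbitrarily large. The condition in Theorem~\ref{thm:A} removes at least $2\kappa-2(b-2)$, so the net loss is at least $2$.

For abelian $H$ the variety $\cZ$ has at most one point, and the condition prescribes orders of vanishing. In general it is not of this form; see Section~\ref{sec:ex}.

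\subsection{Polynomial bulk deformations}

Let $\X$ be an effective Liouville orbifold, and let $\mathfrak S$ be the finite set of its nontrivial twisted sectors. A \emph{brane} is an oriented, spin, exact Lagrangian submanifold of $X^\reg$ which is compact or cylindrical at infinity. Fix a normally linear structure $J_0$ as in Section~\ref{sec:setup}. We use Floer data which agree with $J_0$ near $X^\sing$. To an orbidisc $u$ we attach the monomial $\hbar^u=\prod_q\hbar_{\fs(q)}$, where $q$ runs over the stacky points and $\fs(q)\in\mathfrak S$ is the sector of $q$.

\begin{theorem}\label{thm:B}
Consider orbidiscs with given asymptotic chords and with boundary on branes which are pairwise disjoint at infinity. For generic Floer data the following hold.
\begin{enumerate}
\item The number of stacky points is bounded, and there are finitely many rigid orbidiscs.
\item In a moduli space of dimension $\delta$, the limits in which stacky points collide lie in a countable union of manifolds of dimension at most $\delta-2$.
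\item The signed counts of rigid orbidiscs, weighted by $\hbar^u$, define operations $\mu^d_\hbar$ over $\Z[\hbar_\fs:\fs\in\mathfrak S]$ which satisfy the $A_\infty$-relations.
\end{enumerate}
In particular, the compact branes form a $\Z/2$-graded, cohomologically unital $A_\infty$-category $\mathcal F_\hbar(\X)$ over $\Z[\hbar]$. For fixed $J_0$ it is independent of the Floer data up to quasi-equivalence.
\end{theorem}

The orbifold need not be a global quotient or Gorenstein, and its singular strata may intersect in any way.

\subsection{Floer theory of smoothings}

Let $\mathcal Y\subset\C^\nu\times\Delta$ be a closed analytic subspace, flat over a disc $\Delta$, whose fibers $Y_\epsilon$ are smooth for $\epsilon\ne0$. We assume:
\begin{enumerate}
\item[(A)] $Y_0$ has quotient singularities with local groups in $SL_n(\C)$. Each element of age one fixes a subspace of codimension two whose pointwise stabilizer is cyclic.
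\end{enumerate}
For example, (A) holds for symplectic quotient singularities which are of type $A$ in codimension two. A sector $\fs$ of age one determines the order $m$ of that cyclic group and a pair of eigenvalues $\zeta_m^{\pm j}$, with $0<j<m$. Put $n_\fs=\binom mj$ for such a sector, and $n_\fs=0$ for all others.

Give the fibers the Liouville forms induced by a strictly plurisubharmonic exhaustion of $\C^\nu$. Symplectic parallel transport carries compact branes in $Y_0^\reg$, and their chords, into $Y_\epsilon$ for small $\epsilon$.

\begin{theorem}\label{thm:C}
Fix finitely many compact branes in $Y_0^\reg$ and an integer $d_0$. For all sufficiently small $\epsilon\neq0$ there are regular Floer data on $Y_\epsilon$ such that, on these branes,
\[
\mu^d_{Y_\epsilon}=\mu^d_\hbar\big|_{\hbar_\fs=n_\fs}\qquad(d\le d_0).
\]
In particular, the Floer cohomology groups in $Y_\epsilon$, with their products, are computed over $\Z$ by the specialized orbifold complexes.
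\end{theorem}

A smoothing of a symplectic singularity is a deformation of a crepant resolution, so this is an open-string form of the crepant resolution conjecture \cite{BG}. The usual analytic continuation is replaced by the evaluation of a polynomial. For toric fibers, the coefficient $2$ of an $A_1$-singularity was found in \cite{FOOO} and the binomial coefficients in \cite{CL}. A general statement for toric orbifolds was formulated in \cite{CCLT}, building on \cite{CP}. Curves in Hilbert schemes are compared with branched covers in \cite{MS}.

\begin{remark}
Several ideas used here come from elsewhere. That a complex structure normal to the singular strata forces real codimension two is the principle of Fukaya--Ono \cite{FO}, developed for virtual perturbations in \cite{BX,Xu}. Proposition~\ref{prop:exist} resembles the straightening of \cite{BX}, and extends a construction in \cite[\S5.1]{HKTY}. For symmetric groups, covers with colliding branch points were studied algebraically by Deopurkar \cite{De} and Nesterov \cite{Ne}. Our treatment of jets follows \cite{CM}, and the reduction in Section~\ref{sec:smooth} is in the spirit of \cite{Dr}. Theorem~\ref{thm:B}(1) may be compared with Zhang's genus bound for closed simple curves \cite{Zh}.
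\end{remark}

\begin{remark}
We do not compare different choices of $J_0$, nor our counts with virtual ones. Noncompact branes enter only through tuples which are disjoint at infinity, and we do not construct a wrapped category from them. Branes avoid $X^\sing$, so the boundary ghosts of \cite{HKTY} do not arise.
\end{remark}

\smallskip\noindent
\emph{Organization of the paper.} Section~\ref{sec:local} constructs normally linear structures and describes orbicurves locally. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:obs}, \ref{sec:floer} and \ref{sec:smooth}. Section~\ref{sec:ex} contains examples.

\section{Orbicurves and normally linear structures}\label{sec:local}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Let $\X$ be an effective orbifold whose isotropy groups have bounded order. Every almost complex structure on $\X$ can be uniformly approximated by normally linear ones.
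\end{proposition}

\begin{proof}
Let $x$ be a point of an orbifold chart, with stabilizer $H$ and fixed set $Z$. A \emph{model} at $x$ is the germ at $x$ of the following data: an equivariant tubular neighborhood of $Z$, an almost complex structure on $Z$, and an invariant complex structure and complex connection on the normal bundle. A model determines a germ of an almost complex structure. Trivializing the normal bundle equivariantly gives a linear chart $Z\times V$.

A model at $x$ induces a model at each nearby point. If that point has stabilizer $H'\subset H$, write $V=V^{H'}\oplus V'$ as $H'$-modules. The connection preserves this splitting, so we may take $Z\times V^{H'}$ as the new base and $V'$ as the new fiber, with the pulled-back connection. The almost complex structure is unchanged, and the procedure is transitive. Call a family of models on an open set \emph{coherent} if it is invariant under changes of charts and each model induces the nearby ones.

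We argue by descending induction on $k$. Let $F$ and $S$ be the sets of points with isotropy of order $>k$ and of order $k$. Then $F$ is closed, and $S$ is closed in $X\setminus F$. Suppose that $J$ is given by a coherent family on an open set $O\supset F$, and choose a closed neighborhood $O'\subset O$ of $F$.

The models along $S\cap O$ give a tubular neighborhood and a connection over $S\cap O$. The tubular neighborhood is the normal exponential map of a Riemannian metric, for instance of a connection metric on the normal bundle. Metrics and complex connections can be patched by partitions of unity, so both data extend from $S\cap O'$ to all of $S$. Use the complex structures induced by $J$ on $S$ and on its normal bundle. We obtain models along $S$, and hence a germ $J'$ along $S$.

This germ equals $J$ at the points of $S$, and it equals $J$ near $S\cap O'$. Near $S$ write $J'=J\exp Y$ with $YJ+JY=0$. Replace $J$ by $J\exp(\beta Y)$, where $\beta$ is a cutoff function equal to $1$ near $S$. If the support of $\beta$ is thin enough, the change is as small as we like and vanishes near $F$. The old models near $F$ and those induced from $S$ form a coherent family near $F\cup S$. This completes the induction.
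\end{proof}

\subsection{The local form of an orbicurve}

An \emph{orbicurve} is a continuous map $u$ from a Riemann surface to $X$ with two properties. First, $u^{-1}(X^\sing)$ is discrete and $u$ is $J$-holomorphic elsewhere. Second, near each point of this set $u$ has a smooth lift $\tilde u(z)$ to a chart, with $z^m=t$ and $\tilde u(\zeta_mz)=h\tilde u(z)$, where $m$ is the order of the monodromy $h$. The point is \emph{stacky} if $h\ne1$.

If $u$ maps a disc $D$ into a chart $U/H$, it determines an $H$-cover $\Sigma\to D$, branched exactly at the stacky points, and an equivariant holomorphic lift $\Sigma\to U$. These are the orbicurves of \cite[\S2.2]{HKTY} which do not lie in the singular locus. They have no automorphisms.

\begin{lemma}\label{lem:local}
Let $u_k\colon D\to U/H$ be orbicurves in a linear chart, with lifts $(w_k,v_k)$ defined on covers $\Sigma_k$. Suppose that they converge locally uniformly to a continuous map $u$, and fix $N$. After shrinking $D$ around $0$, the following hold for large $k$.
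\begin{enumerate}
\item There are smooth maps $\Phi_k\colon D\to GL_H(V)$ such that $f_k=\Phi_k^{-1}v_k$ is holomorphic on $\Sigma_k$. They converge smoothly to a map $\Phi$ with $\Phi(0)=1$ and $\partial_t^a\Phi(0)=0$ for $1\le a\le N$.
\item Either $u(D)\subset X^\sing$, or $u$ is an orbicurve and the sets $u_k^{-1}(X^\sing)$ have bounded cardinality.
\end{enumerate}
In the second case $u$ lifts to $(w,\Phi f)$ with $f(z)$ holomorphic, and $j_Nu$ is the Taylor polynomial of $f$ of degree $N$.
\end{lemma}

\begin{proof}
The maps $w_k$ are $H$-invariant, so they descend to $D$. They are holomorphic by removal of singularities. They converge uniformly, hence smoothly, to a map $w$.

Write $(w_k^*A)^{0,1}=a_k\,d\bar t$, and let $T$ be the Cauchy transform on a small disc. The equation $\Phi_k=1-T(a_k\Phi_k)$ can be solved by contraction, with values in $GL_H(V)$. Its solutions satisfy $\partial_{\bar t}\Phi_k+a_k\Phi_k=0$ and converge smoothly to some $\Phi$. Let $p(t)=\sum_{a\le N}\partial_t^a\Phi(0)t^a/a!$. Replacing $\Phi_k$ by $\Phi_kp^{-1}$ on a smaller disc gives (1).

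Choose invariant polynomials $p_1,\dots,p_l$ on $V$ whose common zero set is $\bigcup_{g\ne1}V^g$. Since $\Phi_k$ commutes with $H$, it preserves this set and acts on $V/H$. The functions $p_i(f_k)$ are holomorphic on $D$ and converge to $p_i(\Phi^{-1}v)$. If all the limits vanish identically, then $u(D)\subset X^\sing$.

Otherwise, shrink $D$ so that one of the limits has no zero except possibly $0$. Hurwitz's theorem bounds the number of zeros of the corresponding functions $p_i(f_k)$. Away from $0$, local branches of $f_k$ converge to a bounded holomorphic function $f(z)$, which extends over $z=0$. Thus $u$ is an orbicurve. The last assertion follows from the normalization of $\Phi$.
\end{proof}

\section{The obstruction to smoothing}\label{sec:obs}

Fix $H,V,\mathbf c,h$ as in Theorem~\ref{thm:A}, and give $V$ an invariant norm. The obstructions will be limits of holomorphic differentials on the ghost. It is essential to take the limit of the whole space of differentials in a Grassmannian, since differentials of different orders of magnitude then all survive.

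\subsection{Differentials on framed covers}

Let $\Hur$ be the space of $H$-covers $\pi\colon\Sigma\to\PP^1$, possibly disconnected, with the following data. The branch points in $\C$ are distinct points $t_1,\dots,t_b$ with monodromies $c_1,\dots,c_b$. The cover is \emph{framed}: we are given a lift to $\Sigma$ of the map $z\mapsto t=z^m$, defined for large $|z|$, which takes multiplication by $\zeta_m$ to the action of $h$.

Framed covers have no automorphisms. So $\Hur$ is a finite \'etale cover of the configuration space of $b$ points in $\C$, and it carries an algebraic universal family; see \cite{RW}. If $\Hur$ is empty, we take $\cZ$ to be empty.

Let $\Omega(\Sigma)$ be the space of equivariant $V^*$-valued $1$-forms on $\Sigma$ which are holomorphic apart from simple poles over $\infty$. The framing expands such a form as
\begin{equation}\label{eq:exp}
\omega=\sum_{a\ge0}\omega_az^{-a}\,\frac{dz}z,\qquad |z|^m>\max_i|t_i| ,
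\end{equation}
and the expansion determines $\omega$. Let $Q_N$ be the space of $\langle h\rangle$-equivariant expressions \eqref{eq:exp} with $\omega_a=0$ for $a>N$. The residue pairing identifies $Q_N$ with the dual of $P_N$.

\begin{lemma}\label{lem:dim}
$\dim\Omega(\Sigma)=\kappa$.
\end{lemma}

\begin{proof}
Let $E$ be the sheaf on $\PP^1$ of equivariant holomorphic $V$-valued functions on $\Sigma$ which vanish over $\infty$. It is locally free of rank $n=\dim V$, and $H^0(E)=0$. Serre duality on $\Sigma$ gives $\Omega(\Sigma)=H^1(E)^*$.

At $t_i$ an eigenvalue $e^{2\pi i\alpha}$ of the monodromy, with $0\le\alpha<1$, contributes a generator $(t-t_i)^\alpha$ of $E$. At $\infty$ an eigenvalue $e^{2\pi i\alpha}$ of $h$ contributes a generator $(1/t)^{1-\alpha}$. Hence $\deg E=-\sum\iota(c_i)-(n-\iota(h))$. By Riemann--Roch, $h^1(E)=-\deg E-n=\kappa$.
\end{proof}

\begin{lemma}\label{lem:limit}
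Let $\Sigma_k\in\Hur$ be covers whose branch points $t_i$ tend to $0$. After passing to a subsequence, there are bases of $\Omega(\Sigma_k)$ which converge, locally uniformly in $z\in\C^*$, to a basis of a $\kappa$-dimensional subspace $\Omega\subset Q_N$.
\end{lemma}

\begin{proof}
Choose bases which are orthonormal in $L^2$ of the circle $|z|=1$, and let $\omega_k$ be a basis vector. Its coefficients in \eqref{eq:exp} are bounded, so $\omega_k/(dz/z)$ is uniformly bounded on $|z|\ge2$. The function
\[
\phi_k=\prod_i(t-t_i)\cdot\omega_k/dt
\]
is holomorphic on $\pi^{-1}(\C)$. By equivariance it is uniformly bounded over the circle $|t|=2^m$, and by the maximum principle it is uniformly bounded over the disc inside.

By Montel's theorem, a subsequence of $\omega_k$ converges on $\C^*$ to a form $\omega$ of the shape \eqref{eq:exp} for which $t^b\omega/dt$ is bounded near $0$. This says that $\omega_a=0$ for $a>m(b-1)=N$. The limits of the basis vectors are again orthonormal.
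\end{proof}

We write $\Omega(\Sigma_k)\to\Omega$ in this situation. Let $\cZ\subset\operatorname{Gr}_\kappa(Q_N)$ be the set of all such limits. We identify $\Omega\in\cZ$ with its annihilator $\Omega^\perp\subset P_N$, which has codimension $\kappa$.

\begin{proposition}\label{prop:Z}
The set $\cZ$ is a projective variety of dimension at most $b-2$. Consequently $\mathcal C=\bigcup_{\Omega\in\cZ}\Omega^\perp$ is a closed algebraic subset of $P_N$ of complex codimension at least $\kappa-b+2$.
\end{proposition}

\begin{proof}
Let $\tau_k$ be the barycenter of the branch points of $\Sigma_k$. Translating $t$ by $-\tau_k$ replaces $z$ by $z(1-\tau_kz^{-m})^{1/m}$, which tends to $z$ on $\C^*$. It therefore does not change the limit. So we may restrict to the subvariety $\Hur_0$ on which $\sum t_i=0$. It has pure dimension $b-1$.

By Lemma~\ref{lem:dim}, the spaces $\Omega(\Sigma)$ form an algebraic vector bundle over $\Hur_0$. Truncation of \eqref{eq:exp} is an algebraic map from this bundle to $Q_N$. Let $\Hur_0'$ be the Zariski open set over which it is injective. By Lemma~\ref{lem:limit}, this set contains all covers with sufficiently small branch points. We obtain a morphism
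\[
\Hur_0'\longrightarrow\C^b\times\operatorname{Gr}_\kappa(Q_N),
\]
which records the branch points and the truncation of $\Omega(\Sigma)$.

The image is constructible, so its closure $\Gamma$ in the classical topology is algebraic. By Lemma~\ref{lem:limit}, $\cZ$ is the fiber of $\Gamma$ over $0\in\C^b$. Every component of $\Gamma$ has dimension at most $b-1$. No component lies over $0$, because the $b\ge2$ branch points of a cover are distinct. Hence $\dim\cZ\le b-2$. Finally, $\mathcal C$ is the image of a vector bundle over $\cZ$ under a proper map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\emph{Necessity.} Let $u_k\to u$ be as in the theorem, and take $f_k$ and $f$ from Lemma~\ref{lem:local}. Choose a small $r$ such that $u$ avoids $X^\sing$ on the circle $|t|=r^m$. For large $k$, the map $u_k$ has a lift on $|z|=r$ which is close to the lift of $u$ and has the same monodromy $h$. Extend the cover $\Sigma_k$ over $\PP^1$ by attaching discs. The lift frames it, so $\Sigma_k\in\Hur$. We may assume that $\Omega(\Sigma_k)\to\Omega\in\cZ$.

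For $\omega_k\in\Omega(\Sigma_k)$, the form $\langle\omega_k,f_k\rangle$ is holomorphic and $H$-invariant over the disc $|t|\le r^m$. The boundary of this region consists of translates of the circle $|z|=r$. Cauchy's theorem therefore gives
\[
\oint_{|z|=r}\langle\omega_k,f_k\rangle=0 .
\]
In the limit, $\operatorname{Res}_0\langle\omega,f\rangle=0$ for all $\omega\in\Omega$. That is, $j_Nu\in\Omega^\perp$.

\smallskip
\emph{Sufficiency.} Write the lift of $u$ as $(w,\Phi f)$, by applying Lemma~\ref{lem:local} to the constant sequence. Suppose that $f$ is holomorphic near $|z|\le r$ and that $j_Nu\in\Omega^\perp$, where $\Omega(\Sigma_k)\to\Omega$. The map $P_N\to\Omega^*$ is onto. Hence there are $p_k\in P_N$, tending to $0$, such that $f+p_k$ pairs to zero with $\Omega(\Sigma_k)$ along $|z|=r$.

Regard $f+p_k$ as a \v Cech cocycle, on an annulus around this circle, for the sheaf $E$ of Lemma~\ref{lem:dim}. By Serre duality it is a coboundary:
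\[
f+p_k=f_k-g_k .
\]
Here $f_k$ is equivariant and holomorphic on the part of $\Sigma_k$ over $|t|\le r^m$. The function $g_k(z)$ is holomorphic on $|z|\ge r$ and vanishes at $\infty$.

The same identity extends $g_k$ to $|z|\ge\rho_k$, for some $\rho_k\to0$. Let $\|\cdot\|$ be the supremum norm on $|z|=r$. The maximum principle on $\Sigma_k$ gives $|f_k|\le\|f+p_k\|+\|g_k\|$. Thus $|g_k|\le 2\|f+p_k\|+\|g_k\|$ on $|z|=\rho_k$. The Schwarz lemma at $\infty$ now gives
\[
\|g_k\|\le\frac{\rho_k}r\big(2\|f+p_k\|+\|g_k\|\big).
\]
So $g_k\to0$, and $f_k\to f$ on $|z|=r$.

For every invariant polynomial $p$ on $V$, the maximum principle shows that $p(f_k)\to p(f)$ on the whole disc. Hence $f_k\to f$ uniformly as maps to $V/H$. The maps $(w,\Phi f_k)$ solve \eqref{eq:CR} on $\Sigma_k$, and they are the required orbicurves. \qed

\section{The bulk-deformed Fukaya category}\label{sec:floer}

\subsection{Floer data and moduli spaces}\label{sec:setup}

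A Liouville orbifold has an exact symplectic form $\omega=d\lambda$, and outside a compact set it is the positive half of the symplectization of a compact contact orbifold. Fix a compatible almost complex structure $J_1$ which is cylindrical at infinity, and use its conical metric. By Proposition~\ref{prop:exist} we may choose a normally linear $J_0$ with $|J_0-J_1|\le\frac12$. Then $J_0$ is uniformly tamed by $\omega$.

Consider a tuple of branes which are pairwise disjoint at infinity; compact branes may be repeated. We choose Floer data and consistent perturbation data on the manifold $X^\reg$ as in \cite[\S\S8--9]{Se}, allowing tame almost complex structures. For each tuple we require a compact set $K\subset X^\reg$ outside which the Hamiltonian terms vanish and $J=J_0$. The data do not depend on the stacky points.

An \emph{orbidisc} is a finite energy map $u\colon S\to X$, defined on a disc with boundary punctures, with the usual boundary and asymptotic conditions. It solves the Floer equation, and near $X^\sing$ it is an orbicurve. A \emph{marking} of $u$ is a finite set of interior points which contains all the stacky points. Unless we say otherwise, only the stacky points are marked, and they are unordered.

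The equivariant holomorphic sections near the stacky points extend $u^*TX^\reg$ to a vector bundle $|E|$ on $S$. After a deformation of its zeroth order term, the linearized operator has the kernel and cokernel of a Cauchy--Riemann operator on $|E|$; see \cite[\S4.2]{CR} and \cite[Appendix A]{HKTY}. Its determinant line is therefore oriented, relative to the chords, by the spin structures \cite[\S11]{Se}. The positions of the marked points carry their complex orientation.

Let $e$ be a common multiple of the orders of the isotropy groups. Then $(\det T\X)^{\otimes e}$ descends to a line bundle $\Lambda$ on $X$, and $(\det|E|)^{\otimes e}=u^*\Lambda\,(-e\sum_q\iota(q)\,q)$. So the expected dimension at a marked orbidisc is
\begin{equation}\label{eq:vdim}
\vdim u=\mu(u)+\sum_{q\text{ marked}}\big(2-2\iota(q)\big).
\end{equation}
Here $\mu(u)\in\mathbb Q$ is given by the usual dimension formula, with the Maslov index computed from $\frac1e u^*\Lambda$. It is a homotopy invariant of the continuous map $u$. If $u_k$ converges to a broken configuration $(u^1,\dots,u^r)$, uniformly on compact subsets, then for large $k$
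\begin{equation}\label{eq:mu}
\mu(u_k)=\sum_i\mu(u^i)+r-1 .
\end{equation}

\subsection{Compactness without a bound on the stacky points}

Give the domains conformal metrics of uniformly bounded geometry which are standard on the strip-like ends and thin parts. Every point is then within a bounded distance of two different boundary components.

\begin{lemma}\label{lem:holder}
Orbidiscs with given asymptotic chords satisfy a uniform H\"older estimate as maps to $X$, and their images lie in a fixed compact set. The bounds do not depend on the number of stacky points, and they are uniform under small perturbations of the data.
\end{lemma}

\begin{proof}
The energy is bounded by exactness. There is a constant $C$ such that
\[
\Big|\int_\gamma\lambda\Big|\le C\ell(\gamma)^2
\]
for all loops $\gamma$. The same holds for arcs with ends on a brane $L$, after subtracting the boundary values of a primitive of $\lambda|_L$. To see this, suppose first that $\ell(\gamma)$ is small compared with $1+R$, where $R$ is the distance from $\gamma$ to a base point. After rescaling by the Liouville flow, the claim is then the local isoperimetric inequality, applied in a chart to $\gamma$ or to an iterate of $\gamma$. In the remaining case it follows from $|\lambda|\le C(1+R+\ell(\gamma))$ along $\gamma$.

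The Floer equation and tameness give $|du|^2\le C(u^*\omega+1)$ pointwise. Let $E(r)$ be the Dirichlet energy on a disc, or a boundary half-disc, of radius $r$. Let $\ell(r)$ be the length of the image of its circular boundary. By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
E(r)\le C\big(\ell(r)^2+r^2\big)\le C'\big(rE'(r)+r^2\big).
\]
Integrating gives $E(r)\le C''r^{2\alpha}$ for a uniform $\alpha>0$. Morrey's lemma, applied to the functions $\operatorname{dist}(u(\cdot),p)$ for $p\in X$, gives the H\"older estimate.

It follows that every point of the image is within a bounded distance of two members of the tuple of branes. These are disjoint at infinity, so the set of such points is bounded.
\end{proof}

\begin{proposition}\label{prop:compact}
Every sequence of orbidiscs with given asymptotic chords has a subsequence which converges to a broken orbidisc. The convergence is the usual one, except that it is only uniform near the finitely many points mapped to $X^\sing$. The number of stacky points is bounded along the subsequence, and each of them converges to one of these points.
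\end{proposition}

\begin{proof}
By Lemma~\ref{lem:holder}, a subsequence converges locally uniformly on any pointed limit of the domains. Where the limit $u$ lies in $X^\reg$, elliptic regularity makes the convergence smooth.

By Lemma~\ref{lem:local}(2), the set of points near which $u$ maps into $X^\sing$ is open and closed. It misses the boundary, so it is empty. The same lemma now shows that $u^{-1}(X^\sing)$ is discrete, that $u$ is an orbicurve near this set, and that the number of stacky points of $u_k$ is locally bounded.

It remains to treat the ends and the thin parts. There is $\delta_0>0$ with the following property: if a substrip $[-2,2]\times[0,1]$ has energy less than $\delta_0$, then $[-1,1]\times[0,1]$ is mapped close to a chord, and in particular into $X^\reg$. Otherwise the preceding argument would produce a solution of zero energy which is not a chord. Hence all points mapped to $X^\sing$ lie in the thick parts or in a bounded number of substrips of unit length. Elsewhere we have ordinary Floer trajectories close to chords, and the usual analysis of breaking applies.
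\end{proof}

\subsection{Transversality for jets}

Enlarge $K$ so that its interior contains the part of each brane lying in the compact set of Lemma~\ref{lem:holder}. We perturb the data inside $K$, inductively as in \cite[(9k)]{Se}, over a region of each stable domain which is adjacent to a boundary arc. For strips we perturb the path of almost complex structures.

Fix countably many linear charts which cover $X^\sing$ and miss $K$, and countably many holomorphic coordinate patches for the families of domains. Locally on a space of marked orbidiscs, these define jet maps $j_N$ at the marked points which are mapped into the charts.

\begin{proposition}\label{prop:trans}
Fix countably many smooth submanifolds of the spaces $P_N$. For generic data, all spaces of marked orbidiscs are manifolds of dimension \eqref{eq:vdim}, and their jet maps are transverse to all products of these submanifolds.
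\end{proposition}

\begin{proof}
Use maps of class $W^{k,p}$, with $k>N+1$ and $p>2$, defined near each marked point through the equivariant lift $\tilde u(z)$. Vary the marked points by diffeomorphisms which are translations near them. Let $\mathbf D(\xi,Y)=D\xi+Y(u)$ be the universal linearized operator for a fixed marked domain, where $Y$ is a perturbation of the data. By the Sard--Smale theorem it suffices to prove that $\mathbf D$ is onto and that the jet map is onto on $\ker\mathbf D$.

A smooth solution $\eta$ of the adjoint equation which annihilates all the terms $Y(u)$ vanishes on an open set. For a stable domain this is because $u$ maps an open subset of the perturbation region into the interior of $K$. For a nonconstant strip, consider a substrip along the boundary which is mapped into $K$. It has an open set of regular points by the argument of \cite[Theorem 4.3]{FHS}, which is local in the $[0,1]$ variable, and $\eta$ vanishes there. Unique continuation now shows that the cokernel of $\mathbf D$ is zero.

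Let $\ell$ be a linear functional on the product of the jet spaces which vanishes on the image of $\ker\mathbf D$. Then $\ell(j_N\xi)=\eta(\mathbf D(\xi,Y))$ for some distribution $\eta$. In the interior, away from the marked points, $\eta$ solves the adjoint equation and annihilates the terms $Y(u)$. As before, it vanishes there.

Consequently $\ell(j_N\xi)=0$ whenever $\xi$ is supported in small discs around the marked points and $D\xi=0$ near their centers. By \eqref{eq:CR} and Lemma~\ref{lem:local}, $\xi=(0,\Phi f)$ is a local solution with $j_N\xi=f$, for every $f\in P_N$. Cutting off these solutions shows that $\ell=0$.
\end{proof}

We include among the submanifolds the smooth strata of all the sets $\mathcal C$ of Proposition~\ref{prop:Z}. We also include the linear subspaces used in Section~\ref{sec:smooth}.

\subsection{Proof of Theorem~\ref{thm:B}}

Let $u_k$ be orbidiscs with fixed chords and $\vdim u_k=\delta$. By Proposition~\ref{prop:compact}, we may assume that they converge to $(u^1,\dots,u^r)$. We may also assume that each point $q$ of the limit absorbs a fixed number $b_q$ of stacky points, with fixed monodromies in a linear chart.

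If $b_q=0$, then $q$ is not stacky. If $b_q=1$, then $q$ is stacky and lies in the same sector. In these two cases Lemma~\ref{lem:local} shows that the lifts converge smoothly near $q$.

Let $I$ be the set of points with $b_q\ge2$. Mark them, whether or not they are stacky, and let $\kappa_q$ be the number attached to $q$ by Theorem~\ref{thm:A}. By \eqref{eq:vdim} and \eqref{eq:mu}, the marked components have total expected dimension
\[
\delta-(r-1)+\sum_{q\in I}\big(2\kappa_q-2(b_q-1)\big).
\]
By Theorem~\ref{thm:A} and Proposition~\ref{prop:Z}, the jet at $q\in I$ lies in a subvariety of real codimension at least $2\kappa_q-2(b_q-2)$. By Proposition~\ref{prop:trans}, the limit therefore lies in one of countably many manifolds of dimension at most
\begin{equation}\label{eq:count}
\delta-(r-1)-2|I| .
\end{equation}
This proves (2).

If $\delta=0$, then \eqref{eq:count} forces $r=1$ and $I=\emptyset$. So the set of all rigid orbidiscs with the given chords, with any number of stacky points, is compact and discrete. Together with Proposition~\ref{prop:compact}, this proves (1). The operations $\mu_\hbar^d$ thus have coefficients in $\Z[\hbar]$.

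If $\delta=1$, then $I=\emptyset$ and $r\le2$. The only degenerations are those into two rigid components. The breaking takes place along a chord in $X^\reg$, so the usual gluing theorem and sign computation \cite[\S\S9, 12]{Se} apply. The weight $\hbar^u$ is locally constant and multiplicative under breaking. Counting the ends of the one-dimensional moduli spaces gives (3).

For compact branes, the same arguments apply to all the families of pointed discs used in \cite[\S\S8--10]{Se}, including discs with one or two punctures. The proofs given there of cohomological unitality and of independence of the Floer data therefore carry over. \qed

\section{Smoothings}\label{sec:smooth}

We prove Theorem~\ref{thm:C}. Let $\rho$ be the plurisubharmonic exhaustion. On the orbifold $Y_0$ we take $J_0$ to be the complex structure.

The form induced by $\rho$ degenerates along the singular locus in orbifold charts. This affects only Lemma~\ref{lem:holder}, and that lemma holds in the Euclidean metric of $\C^\nu$. Indeed, the maximum principle for $\rho\circ u$ confines the curves to a compact set, and on that set the proof is unchanged. Thus Section~\ref{sec:floer} applies to $Y_0$, and we fix generic data.

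Transport the branes and the Hamiltonian terms to $Y_\epsilon$. Choose regular data on $Y_\epsilon$ which converge smoothly to those on $Y_0$, and which agree with the complex structure outside the transport of a fixed compact subset of $Y_0^\reg$. The constants in Lemma~\ref{lem:holder} are then independent of $\epsilon$. There are finitely many tuples of chords to consider, and we fix one.

\smallskip
\emph{Step 1: Limits of rigid discs.} Let $u_k$ be rigid discs in $Y_{\epsilon_k}$, with $\epsilon_k\to0$. A subsequence converges as in Proposition~\ref{prop:compact} to a broken map $(u^1,\dots,u^r)$ into $Y_0$. Near a point mapped to $Y_0^\sing$, the limit is a uniform limit of holomorphic maps to $\C^\nu$. The preimage of $Y_0^\sing$ is therefore analytic, and hence finite, so the components are orbidiscs.

By (A), $Y_0$ is Gorenstein. The relative dualizing sheaf of $\mathcal Y$ is thus a line bundle near $Y_0$, and it computes $\mu$ on all the fibers. Hence \eqref{eq:mu} holds, and
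\[
0\le\sum_i\vdim u^i=-(r-1)+\sum_q\big(2-2\iota(q)\big).
\]
The ages are positive integers. So $r=1$, all stacky points have age one, and the limit $u$ is rigid.

\smallskip
\emph{Step 2: The local form of $u$.} Let $u$ be any rigid orbidisc whose stacky points have age one. By Proposition~\ref{prop:trans}, it satisfies no additional condition of negative expected dimension. This has three consequences.
\begin{itemize}
\item It meets $Y_0^\sing$ only at its stacky points. A further marked point adds $2$ dimensions, while fixed loci have real codimension at least $4$.
\item A stacky point $q$ is not mapped to a stratum smaller than the fixed locus of its monodromy. By (A), the chart at $u(q)$ is $\C^{n-2}_w\times\C^2_{\xi,\eta}$, with a cyclic group of order $m$ acting on $\xi$ and $\eta$ by opposite characters.
\item The normal components satisfy $\xi\sim t^{j/m}$ and $\eta\sim t^{1-j/m}$, with nonzero leading coefficients.
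\end{itemize}
Put $x=\xi^m$, $y=\eta^m$ and $s=\xi\eta$. On a small disc $D_q$ around $q$, the function $s\circ u$ is a coordinate, and $x=\sigma s^j$ with $\sigma$ nowhere zero.

A flat deformation of a hypersurface germ is a hypersurface. By the Morse lemma with parameters, these coordinates extend so that near $u(q)$
\[
\mathcal Y=\{xy=F(s,w,\epsilon)\},\qquad F(s,w,0)=s^m .
\]

\smallskip
\emph{Step 3: Reduction to finite dimensions.} Take a holomorphic map $D_q\to Y_\epsilon$ close to $u$. It can be written uniquely in the form
\begin{equation}\label{eq:factor}
x=\sigma\,Q_q(s),\qquad y=F(s,w,\epsilon)/x ,
\end{equation}
where $Q_q$ is a monic polynomial close to $s^j$ and $\sigma$ is nowhere zero. Conversely, holomorphic functions $(s,w,\sigma)$ and a polynomial $Q_q$ define such a map exactly when $Q_q$ divides $F(s,w(s),\epsilon)$.

Fix $Q=(Q_q)$ and smaller discs $D_q'\Subset D_q$. We drop the divisibility condition and consider the following auxiliary problem. Find a solution of the Floer equation in $Y_\epsilon$ outside the discs $D'_q$, and holomorphic maps $(s,w,\sigma)\colon D_q\to\C^{n-1}\times\C^*$, related by \eqref{eq:factor} on the annuli $D_q\setminus D_q'$. As usual, the domain varies in its moduli space, and strips are taken modulo translation.

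For $\epsilon=0$ and $Q_q=s^j$, the solutions near $u$ are the orbidiscs near $u$, with stacky points at the zeros of $s$. The linearizations agree as well. Indeed, equivariant variations of $(\xi,\eta)$ give all holomorphic pairs $(\delta s,\delta\log\sigma)$ with $\delta s(q)=0$, and moving $q$ supplies the remaining direction. So $u$ is a regular isolated solution of the auxiliary problem. By the implicit function theorem, it continues uniquely to a solution for all nearby $Q$, $\epsilon$ and Floer data.

For this solution, let
\[
R_\epsilon(Q)=\big(F(s,w(s),\epsilon)\bmod Q_q\big)_q\ \in\ \prod_q\C^{j_q}.
\]
The discs in $Y_\epsilon$ near $u$ correspond bijectively to the zeros of $R_\epsilon$. These zeros are nondegenerate, because the data on $Y_\epsilon$ are regular.

\smallskip
\emph{Step 4: The degree.} The map $R_0$ is the product over $q$ of the holomorphic maps $Q_q\mapsto s^m\bmod Q_q$. Each of these has an isolated zero at $s^j$. To find its local degree, replace $s^m$ by a nearby monic polynomial with distinct roots. The zeros become the $\binom mj$ monic divisors of degree $j$, and they are nondegenerate. Hence for small $\epsilon$ the signed number of zeros of $R_\epsilon$ is $\prod_qn_{\fs(q)}$.

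It remains to compare signs. Let $u'$ be a disc in $Y_\epsilon$ near $u$. Over $D_q$, consider the sheaf of all holomorphic variations $(\delta s,\delta w,\delta x)$. It contains the variations with $Q_q$ fixed, with quotient the $j$-dimensional space of variations of $Q_q$. It also contains the sections of $u'^*TY_\epsilon$. These form the kernel of the map to $\delta F-y\,\delta x\bmod Q_q$, which is onto $\C^j$ because $Y_\epsilon$ is smooth. Similarly, the sections of $|E|$ lie in the sheaf of the auxiliary problem at $u$, with quotient the position of $q$.

Thus all the linear problems are related by complex linear modifications with finite-dimensional quotients, supported in the discs $D_q$. Such modifications respect the orientations. Indeed, orientations can be computed by pinching these discs off into spheres, on which the operators are complex linear and carry their complex orientations. So the sign of $u'$ is the sign of $u$ times the sign of the corresponding zero of $R_\epsilon$.

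There are finitely many rigid orbidiscs $u$. By Step 1, for small $\epsilon$ every rigid disc in $Y_\epsilon$ is close to one whose stacky points have age one. Each of these contributes $\operatorname{sign}(u)\prod_qn_{\fs(q)}$, which proves the theorem. \qed

\section{Examples and discussion}\label{sec:ex}

\begin{example}[\emph{Abelian isotropy}]
Let $H$ be abelian and $h=c_1\cdots c_b$. For a character $\chi$ occurring in $V$, write $\chi(c_i)=e^{2\pi i\alpha_i}$ with $0\le\alpha_i<1$, and put $\beta_\chi=\sum\alpha_i$. The corresponding differentials are
\[
p(t)\prod_i(t-t_i)^{-\alpha_i}\,dt,\qquad \deg p\le\beta_\chi-1 .
\]
Their span has a unique limit, so $\cZ$ is a point. Theorem~\ref{thm:A} says that $u$ is a limit if and only if $v_\chi=O(|t|^{\beta_\chi})$ for every $\chi$. The collision then has codimension $2(b-1)$.

For an $A_{m-1}$-singularity, $\beta_\chi+\beta_{\bar\chi}=b$. If $h\neq1$, exactly $b-1$ Taylor coefficients are forced to vanish. The first of these is the obstruction found in \cite[Theorem 1.2(2)]{HKTY}.
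\end{example}

\begin{example}[\emph{Symmetric products}]
Let $\X=\operatorname{Sym}^dM$, where $M$ is a Liouville manifold of dimension $2n$. A transposition has age $n/2$. When $2g+1$ copies of one transposition collide, the expected dimension of the main component goes up by $2g(n-2)$. In the cylindrical picture of higher-dimensional Heegaard Floer homology \cite{CHT}, this is a ghost of genus $g$.

The vanishing of a first derivative removes only $2n$ dimensions, which is not enough for $n\ge3$ and large $g$. Theorem~\ref{thm:A} removes $2gn$ dimensions. Theorem~\ref{thm:B} therefore gives a Floer theory of symmetric products over $\Z[\hbar]$ in every dimension, without virtual perturbations.
\end{example}

\begin{example}[\emph{A determinantal obstruction}]
Take $H=S_3$ and $V=\C^3\otimes\C^n$, and let eight transpositions collide to a $3$-cycle. An equivariant map is a $\C^n$-valued function on a triple cover, and the limit is a series $f=\sum a_lz^l$.

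For $n=1$, the proof of Theorem~\ref{thm:A} shows that each $\Omega^\perp$ defines a subalgebra of $\C[[z]]$, which contains $t=z^3$ and has codimension $\kappa=3$. Such a subalgebra is spanned by $1$, $z^3$, $\alpha z^4+\beta z^5$ and $z^6\C[[z]]$, for some $[\alpha:\beta]\in\PP^1$. All of these occur, because the plane curves $(z^3,z^4+\beta z^5)$ can be smoothed and $\cZ$ is closed. So $\cZ=\PP^1$. For general $n$, the condition becomes
\[
a_1=a_2=0,\qquad a_4\wedge a_5=0 .
\]
For $n\ge2$ it cannot be expressed by orders of vanishing.
\end{example}

\begin{example}[\emph{Smoothings}]
Theorem~\ref{thm:C} applies to the surfaces $xy=p(s)$ when $p$ has multiple roots. It also applies to the Calogero--Moser spaces of wreath products \cite{EG}, viewed as smoothings of the symmetric power of a smooth deformation of a Kleinian singularity. In that case the transposition is the only sector of age one. The Floer cohomology in the Calogero--Moser space of branes coming from the regular locus is thus computed by the complex of the symmetric product at $\hbar=2$.
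\end{example}

\end{document}
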